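# Dark collisions of quantum vortices

Claude

*Autonomous unpublished manuscript*

**Vortices in a planar superfluid couple to sound as charges couple to light, and the energy lost by colliding vortex dipoles has therefore been linked to their acceleration. Here we determine exactly which collisions of two dipoles emit sound at leading order in the Mach number 𝓜. All do, except for one family, in which dipoles of sizes d₁ ≠ d₂ meet with zero impact parameter at the angle given by cos Θ = 2d₁d₂/(d₁² + d₂²). We solve the four-vortex problem in closed form for this family and prove that, in linear vortex electrodynamics, its radiation cancels in every direction and at every frequency. The same holds for the symmetric collision of any odd number of dipoles, including a three-dipole collision that has already been realised. Hydrodynamic nonlinearity leaves a residual emission, which we calculate: the usual 𝓜⁴ loss drops to 𝓜⁶ and 𝓜⁸, respectively. These dark collisions keep the acceleration and remove the sound, offering a null test for dissipation inside vortex cores.**

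The programmable collider of Kwon *et al.* [1] made vortex dissipation measurable one collision at a time. In that experiment, dipoles of size $d$ emerged smaller than they went in. In the Bose regime, the loss beyond mutual friction was attributed to phonons and explained qualitatively by a Larmor estimate proportional to $d^{-4}$ [2], based on the analogy with planar electrodynamics [3,4]. The larger loss in Fermi superfluids was tentatively assigned to quasiparticles in accelerated cores [5]. Later microscopic simulations found this channel too weak and thermal effects more important, but still gave less dissipation than was measured [6]. Both sound emission and core heating are driven by acceleration, which makes them hard to separate.

Vortex sound is quadrupolar at leading order [7,8], and it has been computed for particular vortex systems, including interacting pairs [9,10]. The scattering of two dipoles is integrable at zero total impulse or with a mirror symmetry, and can otherwise be chaotic [11,12]. Prescribed accelerated motions of point charges that do not radiate are also known [13]. Vortex trajectories, however, are fixed by the flow and cannot be prescribed.

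In this work, we show that vortices perform non-radiating collisions under their own dynamics, and we find all such collisions of two dipoles. We are not aware of an earlier statement of the criterion (4), the solution (5) or the silence of odd symmetric collisions. Our results on point-vortex motion and linear radiation are exact. The energy losses in a compressible superfluid are the leading terms of the standard expansion in small $\mathcal M$.

We consider an unbounded, homogeneous superfluid with sound speed $c$. We set to one the areal mass density and $\hbar/M$, where $M$ is the boson or pair mass. Vortices of charge $\kappa_j=\pm1$ at complex positions $z_j$ obey

$$\dot z_j=i\sum_{k\ne j}\frac{\kappa_k}{\bar z_j-\bar z_k}.\tag{1}$$

A dipole has speed $1/d$ and energy $2\pi\ln d+\text{const}$, and $\mathcal M=1/(cd)$ refers to the fastest dipole. At order $\mathcal M^4$, the radiated energy is (Methods)

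$$E_{\rm s}=\frac{\pi}{16c^4}\int_{-\infty}^{\infty}|\omega|^3|\tilde S(\omega)|^2\,d\omega,\qquad S(t)=\sum_{j<k}\kappa_j\kappa_k\,\frac{z_j-z_k}{\bar z_j-\bar z_k},\tag{2}$$

where $\tilde S=\int S\,e^{i\omega t}dt$. Since $S$ is bounded, the emission vanishes exactly when $S$ is constant.

For a symmetric collision of $N$ dipoles we write $\Gamma_N=(d_{\rm out}/d_{\rm in})^2$, so that $\Gamma_2$ is the ratio measured in ref. [1]. Our benchmark is the head-on collision, for which equation (2) reproduces the scaling of ref. [2]:

$$\ln\Gamma_2=-\tfrac23\,\mathcal M^4 .\tag{3}$$

We first classify all two-dipole collisions. Let the incoming dipoles have sizes $d_1,d_2$ and distinct velocities forming an angle $\Theta$. Let $b$ be the impact parameter of their relative motion. *The collision emits no sound at order $\mathcal M^4$ if and only if*

$$b=0\qquad\text{and}\qquad\cos\Theta=\frac{2d_1d_2}{d_1^2+d_2^2}.\tag{4}$$

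Size ratios of 2:1 and 3:1 require $\Theta=36.9^\circ$ and $53.1^\circ$. Two equal dipoles always radiate.

Although these collisions have neither zero impulse nor mirror symmetry, they can be solved exactly. Define

$$Y=\pm d_1d_2,\qquad \ell=\frac{|d_1^2-d_2^2|}{2\sqrt{d_1^2+d_2^2}},\qquad \delta^2=\ell^2+iY .$$

Up to rotations and translations in space and time, the vortices (1, 2) and antivortices (3, 4) follow

$$z_{1,2}=\frac{\bar\delta t}{Y}+\frac\delta2\pm x_+,\qquad z_{3,4}=\frac{\bar\delta t}{Y}-\frac\delta2\pm x_-,\qquad x_\pm=\sqrt{\frac{Y^2}{4\ell^2}+\frac{\ell^2}{Y^2}\Big(t\mp\frac Y2\Big)^2}.\tag{5}$$

Vortices of equal sign bounce off each other and exchange velocities. The outgoing dipoles continue the incoming straight paths without shift or delay. The encounter is not gentle: for the 3:1 ratio, the peak acceleration $2\ell^3/|Y|^3$ exceeds that of a head-on collision with the same energy by 4%.

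A second family consists of $N$ equal dipoles aimed symmetrically at one point. Its trajectories are classical [14]. The vortices sit at $re^{i\theta+2\pi ik/N}$ and the antivortices at the complex conjugate points, with

$$r^2=r_0^2+t^2/d^2,\qquad r\sin N\theta=r_0=Nd/2 .\tag{6}$$

The case $N=2$ is the head-on collision, and $N=3$ is shown in Fig. 2f of ref. [1]. For $N\geq3$, symmetry removes the quadrupole but allows the $N$-th multipole, which does radiate when $N$ is even.

*For the collisions (5), and for the collisions (6) with odd $N$, the radiation amplitude of linear vortex electrodynamics vanishes for all directions and all non-zero frequencies, provided only that the dipoles are subsonic.* We call these collisions dark. In each of them, the world lines of one sign are the branches of a single algebraic curve. Every plane wavefront cuts this curve in points whose sum moves uniformly, so the contributions of the individual vortices cancel (Methods).

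A real superfluid is nonlinear, and the flow between the cores also acts as a source. For the two-dipole family it leaves

$$E_{\rm s}=\frac{\pi}{16c^6}\int_{-\infty}^{\infty}|\omega|^5|\tilde\Lambda|^2d\omega\;\propto\;\mathcal M^6,\qquad \Lambda=\delta\ln\frac{x_+}{x_-}-w\ln\Big|\frac{\delta+u}{\delta-u}\Big|-u\ln\Big|\frac{\delta+w}{\delta-w}\Big|,\tag{7}$$

with $u=x_+-x_-$ and $w=x_++x_-$. For odd $N\ge3$ this term vanishes too. The Gross–Pitaevskii equation (GPE) then gives an isotropic pulse, with

$$\ln\Gamma_N=-\frac{\pi^2\Sigma_N}{16N}\,\mathcal M^8,\qquad \Sigma_N=\sum_{n\ge0}\frac{(n+7)!}{n!}\,(\Delta^4\gamma_{n+2})^2,\qquad \gamma_m=\frac1{m(N^2m^2-1)},\tag{8}$$

where $\Delta$ is the forward difference in $m$. In particular,

$$\ln\Gamma_3\simeq-0.034\,\mathcal M^8 .$$

Equations (2), (3) and (7) depend on the equation of state only through $c$. For a general equation of state, the coefficient in equation (8) changes, but the suppression to order $\mathcal M^8$ persists up to logarithms.

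Acceleration therefore does not determine the emitted sound. At equal $d$, the time integral of $|\ddot z|^2$ for each vortex in the three-dipole collision is 94% of its head-on value. A Larmor estimate made vortex by vortex would give $\ln\Gamma_3/\ln\Gamma_2=0.94$, whereas the acoustic ratio is $0.05\,\mathcal M^4$. A loss that originates separately in each core has no such cancellation. Measuring $\Gamma_2$ and $\Gamma_3$ in the same sample thus distinguishes the two mechanisms.

Mutual friction can be subtracted from this comparison exactly. Let the vortices enter and leave a circle of radius $L$ with sizes $d_{\rm in,out}=2L\sin\vartheta_{\rm in,out}$. The dissipative point-vortex model of ref. [1], with friction coefficient $\alpha$ and no walls, gives

$$\frac{\sin N\vartheta_{\rm out}+\alpha N\cos N\vartheta_{\rm out}}{\sin N\vartheta_{\rm in}-\alpha N\cos N\vartheta_{\rm in}}=\exp\!\Big[\frac{\alpha(N^2-1)}{1+\alpha^2}\Big(\frac\pi N-\vartheta_{\rm in}-\vartheta_{\rm out}\Big)\Big].\tag{9}$$

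These expressions also sharpen the existing data. In the unitary gas, head-on annihilation set in at $d_{\rm in}\approx16/k_F$, where the outgoing size was inferred to reach about $10/k_F$ [1]. On that reading, $\ln\Gamma_2\approx-0.9$. The measured friction accounts for $-0.10$, and equation (3) for only $-7\times10^{-5}$ (Methods). Leading-order sound emission falls short by four orders of magnitude.

In conclusion, we have classified the two-dipole collisions that emit no quadrupole sound, solved them exactly, and shown that they and the odd symmetric collisions are dark in every multipole of the linear theory. The loss formulae require well-separated cores. They do not describe annihilation or the smallest dipoles in the Bose data of ref. [1], and they do not identify the excess loss in the Fermi data. Preparation errors will restore some quadrupole emission. Within these limits, comparing two collisions that have both been demonstrated would test directly whether an observed loss is acoustic.

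## Methods

### Sound emission

In our units the GPE reads $i\partial_t\Psi=-\frac12\nabla^2\Psi+c^2\eta\Psi$, with $\eta=|\Psi|^2-1$. Mass and momentum conservation give the exact Lighthill equation [7]

$$\partial_t^2\eta-c^2\nabla^2\eta+\tfrac14\nabla^4\eta=\partial_i\partial_jT_{ij},\qquad T_{ij}={\rm Re}(\partial_i\Psi\,\partial_j\bar\Psi)+\tfrac12c^2\eta^2\delta_{ij}.$$

Half the trace of $T$ is the energy density $\mathcal E$. We write the traceless part as $\tau=\frac12(T_{11}-T_{22})+iT_{12}$. Each Fourier mode is a forced oscillator. For a wave vector of modulus $k$ and angle $\varphi$, and with no incoming sound,

$$E_{\rm s}=\frac1{8\pi^2}\int d^2k\,k^2|\tilde s(\mathbf k,ck)|^2,\qquad s(\mathbf k,t)=\int\big[\mathcal E+{\rm Re}(e^{-2i\varphi}\tau)\big]e^{-i\mathbf k\cdot\mathbf x}d^2x .\tag{E1}$$

The emitted wavelengths are of order $d/\mathcal M$, so dispersion is negligible and $s$ can be expanded in $k$. Terms polynomial in time have no weight at $\omega\neq0$. We write $\doteq$ for equality up to such terms.

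We use the standard matched expansion [15,16]. Each core has the stationary radial profile and the outer flow is that of point vortices, with relative corrections of order $\mathcal M^2$ up to logarithms. Outside the cores,

$$\mathcal E=\tfrac12|\nabla\psi|^2,\qquad\tau=-\tfrac12\bar f^{\,2},\qquad \psi=\sum_j\kappa_j\ln|z-z_j|,\qquad f=\sum_j\frac{\kappa_j}{z-z_j}.$$

Each core adds the same constant to $\int\mathcal E$ and nothing to $\int\tau$, which is therefore a principal value. This leading-order form also holds for other equations of state, provided the cores follow the flow adiabatically.

By equation (1), $f^2=\sum_j[(z-z_j)^{-2}+2i\kappa_j\dot{\bar z}_j(z-z_j)^{-1}]$. Using $\partial_z(1/\bar z)=\pi\delta^{(2)}$ and integrating by parts,

$$\int\tau\,\partial_z\Phi\,d^2x=\frac\pi2\sum_j\big[\partial_{\bar z}\Phi(z_j)-2i\kappa_j\dot z_j\Phi(z_j)\big].\tag{E2}$$

The boundary term at infinity vanishes for every $\Phi$ used below.

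Let $Q_n=\sum_j\kappa_jz_j^n$. Equation (1) gives $\dot Q_2=2iS$, so the choice $\Phi=z$ yields $\int\tau=\pi S$. Since $\int\mathcal E$ is conserved, $s\doteq\pi\,{\rm Re}(e^{-2i\varphi}S)$ at order $k^0$. Integrating over $\varphi$ in (E1) gives equation (2).

### Reduced four-vortex dynamics

Any configuration of two vortices and two antivortices can be written as

$$z_{1,2}=C+\tfrac12\delta\pm\tfrac12(w+u),\qquad z_{3,4}=C-\tfrac12\delta\pm\tfrac12(w-u).$$

The dipoles (1, 3) and (2, 4) have separation vectors $\delta\pm u$, and their centres differ by $w$. The quantity $\delta=Q_1/2$ is conserved. Set $q_x=(\delta^2-x^2)^{-1}$, $q'_x=2xq_x^2$ and $D=q_u-q_w$. Equation (1) becomes

$$\dot{\bar u}=\frac{iq'_w}{D},\qquad\dot{\bar w}=-\frac{iq'_u}{D},\qquad\dot{\bar C}=i\delta\,(q_u+q_w).\tag{E3}$$

Energy conservation states that $|D|$ is constant.

In a two-dipole collision, $u\to u_\infty$ as $t\to-\infty$. Here $u_\infty\neq\pm\delta$ because both sizes are non-zero, and $u_\infty\ne0$ because the velocities differ. Integrating (E3) gives

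$$u=u_\infty+O(t^{-2}),\qquad w=Ut+w_0+O(t^{-1}),\qquad U=2i\,\overline{u_\infty q_{u_\infty}} .\tag{E4}$$

The impact parameter is $b=|U|\,{\rm Im}(w_0/U)$. The real part of $w_0/U$ is a time shift.

The data $(\delta,u_\infty,w_0)$ determine $u$ and $w$ uniquely. Indeed, the differences between two such solutions obey

$$|\Delta\dot u|\lesssim|t|^{-3}|\Delta u|+t^{-4}|\Delta w|,\qquad|\Delta\dot w|\lesssim|\Delta u|+|t|^{-3}|\Delta w| .$$

The quantity $\mathcal N=\sup_{t\le T}(t^2|\Delta u|+|\Delta w|)$ is finite by (E4). Integration from $-\infty$ gives $\mathcal N\lesssim\mathcal N/|T|$, so $\mathcal N=0$ for sufficiently negative $T$.

### The exact dark solution

Let $\delta^2=\ell^2+iY$ with $\ell>0$ and $Y\ne0$. Take $u,w$ real, with

$$A\equiv\ell^2-u^2>0,\qquad(w^2-\ell^2)A=Y^2 .\tag{E5}$$

Then $\delta^2-u^2=A+iY$, $\;\delta^2-w^2=(iY/A)(A+iY)$ and $w^2-u^2=(A^2+Y^2)/A$. Equations (E3) reduce to

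$$\dot u=-\frac{2wA^2}{Y(A^2+Y^2)},\qquad\dot w=-\frac{2uY}{A^2+Y^2},\qquad\dot C=\frac{\bar\delta}{Y}.$$

The first two velocities are real. They preserve (E5), because

$$\frac{d\,w^2}{dt}=\frac{d}{dt}\frac{Y^2}{A}=-\frac{4uwY}{A^2+Y^2}.$$

Using $w^2A^2+u^2Y^2=\ell^2(A^2+Y^2)$, they also give $uw=-2\ell^2t/Y$ for a suitable time origin. Equation (E5) can be rewritten as $\ell^2(u^2+w^2)=Y^2+\ell^4+(uw)^2$. Hence

$$(w\pm u)^2=\frac{Y^2+(uw\pm\ell^2)^2}{\ell^2},$$

which is equation (5). This solution has $u_\infty=\ell\,{\rm sgn}\,Y$ and $w_0=0$. Its quadrupole $Q_2=4C\delta+2uw$ is linear in $t$, so $S$ is constant.

For any collision,

$$d_1d_2\cos\Theta=|\delta|^2-|u_\infty|^2,\qquad d_1^2+d_2^2=2(|\delta|^2+|u_\infty|^2),\qquad d_1d_2=|\delta^2-u_\infty^2| .$$

The angle condition in equation (4) is therefore equivalent to

$$ {\rm Re}(\bar\delta^2u_\infty^2)=|u_\infty|^4 .\tag{E6}$$

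After a rotation that makes $u_\infty$ real, this reads ${\rm Re}\,\delta^2=u_\infty^2$, which is the incoming state of the solution above. The same relations give the stated $\ell$ and $Y$. By uniqueness, every collision satisfying equation (4) is of the form (5).

### No other two-dipole collision is silent

We now rotate so that $\delta\ge0$ is real. Define $\mu_x=(\delta^2-|x|^2)q_x$ and $\sigma=-\bar S/2$. We sum the six terms of $\bar S$ in pairs, using

$$\frac{\bar x+\bar y}{x+y}+\frac{\bar x-\bar y}{x-y}=2\,\frac{|x|^2-|y|^2}{x^2-y^2}.$$

This gives

$$\sigma=\mu_u+\mu_w-\frac{|w|^2-|u|^2}{w^2-u^2}=\frac{\mu_uq_u-\mu_wq_w}{D}.$$

The numerator can be differentiated with $d(\mu_xq_x)=q'_x[(2\mu_x-\bar x/2x)\,dx-\frac12d\bar x]$. Inserting (E3), we obtain the exact relation

$$\dot\sigma=-\frac{iq'_uq'_w}{|D|^2}\,G,\qquad G=\frac{\bar D}{D}+\frac{\overline{q'_w}}{q'_w}K_u+\frac{\overline{q'_u}}{q'_u}K_w,\qquad K_x=2\mu_x-\sigma-\frac{\bar x}{2x}.$$

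If $S$ is constant, $G$ must vanish at all sufficiently early times.

Let $e=\bar u/u$, $g=\bar q_u/q_u$ and $\mu=\mu_u$, all evaluated at $u_\infty$, and let $\varepsilon(t)=\bar w/w$. By (E4), $G=G_0(\varepsilon)+O(t^{-2})$, where

$$G_0(\varepsilon)=g+\varepsilon^{-3}\big(\mu-\tfrac12e\big)+eg^2\big(\tfrac32\varepsilon-\mu\big),\qquad\varepsilon=-\frac1{eg}\Big(1-\frac{2ib}{|U|t}\Big)+O(t^{-2}).$$

The constant term of $G$ factorises:

$$G_0(-1/eg)=g\,(1+e^2g)\big[\tfrac12(e^2g-1)-\mu eg\big].$$

Writing $u$ for $u_\infty$, the two non-trivial factors are

$$\frac{2\,(\delta^2\,{\rm Re}\,u^2-|u|^4)}{u^2(\delta^2-\bar u^2)}\qquad\text{and}\qquad-\frac{|u|^2(\delta^2-|u|^2)+i\delta^2\,{\rm Im}\,u^2}{u^2(\delta^2-\bar u^2)} .$$

Neither vanishes when $\delta=0$. For $\delta>0$, the first vanishes exactly under condition (E6). The second vanishes only at $u_\infty=\pm i\delta$, which describes equal dipoles meeting at a right angle.

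In both cases $e^4g^2=1$, so $\partial_\varepsilon G_0=3g^2(e-\mu)$. Moreover, $u_\infty$ is not real, so $|\mu|<1=|e|$ and this derivative is non-zero. The $1/t$ term of $G$ then forces $b=0$.

It remains to exclude $u_\infty=\pm i\delta$ with $b=0$. The reflection $(u,w)\to(-\bar u,\bar w)$ preserves both the equations for $u,w$ and these incoming data. By uniqueness, $u$ is imaginary and $w$ is real. Then $D=1/(2\delta^2)$, $\mu_w=1$ and $\mu_u=2\delta^2q_u-1$. Substitution gives $\sigma=4\delta^4/(\delta^2-w^2)^2$, which is not constant. This completes the proof of criterion (4).

### Symmetric collisions and mutual friction

Put $\chi=N\theta\in(0,\pi)$. For the vortex at $z=re^{i\theta}$, summing equation (1) over the two polygons gives $\bar z\dot z=\frac12(N\cot\chi-i)$. Thus $r\dot r=\frac N2\cot\chi$ and $r^2\dot\theta=-\frac12$. The solution is equation (6), with $\cot\chi=t/(r_0d)$.

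The speed never exceeds $1/d$. The acceleration is radial, with magnitude $(N^2-1)/(4r^3)$, so

$$\int|\ddot z|^2dt=\frac{3\pi}4\,\frac{(N^2-1)^2}{N^5d^4}.$$

The ratio of the values for $N=3$ and $N=2$ is $2048/2187\simeq0.94$.

The lowest allowed multipole is $Q_N=2iNr_0r^{N-1}$, which is a polynomial in $t$ exactly when $N$ is odd. For $N=2$ we have $S=2t/\sqrt{t^2+d^4}$ and $|\tilde S|=4d^2K_1(|\omega|d^2)$, with $K_1$ the modified Bessel function. Since $\int_0^\infty x^3K_1^2\,dx=2/3$, equation (2) gives $E_{\rm s}=\frac{4\pi}3\mathcal M^4$. Energy balance for $N$ dipoles reads $E_{\rm s}=-\pi N\ln\Gamma_N$, and equation (3) follows.

Mutual friction multiplies the right-hand side of equation (1) by $1-i\kappa_j\alpha$. With $F=\sin\chi+\alpha N\cos\chi$, the orbit obeys $d\ln r/d\theta=-(N\cos\chi-\alpha\sin\chi)/F$. This integrates to

$$(1+\alpha^2N^2)\ln r+(1+\alpha^2)\ln F+\alpha(N^2-1)\theta=\text{const}.$$

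Evaluating it at $r=L$ for $\theta=\pi/N-\vartheta_{\rm in}$ and $\theta=\vartheta_{\rm out}$ gives equation (9). It applies whenever the dipoles survive until they leave the circle.

### Cancellation of all multipoles

In linear vortex electrodynamics [3,4], the amplitude radiated along a unit vector $\mathbf n$ is proportional to

$$\sum_j\kappa_j\int\mathbf n\times\dot{\mathbf x}_j\;e^{i\omega(t-\mathbf n\cdot\mathbf x_j/c)}dt=\int e^{i\omega t_r}\,\frac{d}{dt_r}\Big[\mathbf n\times\sum_j\kappa_j\mathbf x_j\Big]dt_r .$$

On the right, each position is taken where its world line crosses the wavefront $t-\mathbf n\cdot\mathbf x/c=t_r$. The crossing is unique for subsonic motion. It suffices to show that $\sum\mathbf x_j$, taken over either sign separately, is an affine function of $t_r$. The argument is an elementary case of Abel's theorem on algebraic curves.

Suppose the $N$ world lines of one sign lie on a curve $(t(\zeta),\mathbf x(\zeta))$. Suppose its components are rational, bounded at infinity, and have simple poles at $N$ common points $\zeta_a$. The crossings $\zeta_j$ are then the $N$ roots of the polynomial

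$$R(\zeta)=\big[t(\zeta)-\mathbf n\cdot\mathbf x(\zeta)/c-t_r\big]\prod_a(\zeta-\zeta_a).$$

The value $R(\zeta_a)$ is independent of $t_r$. It is non-zero because the asymptotic velocities are subsonic. The derivative $R'(\zeta_a)$ is affine in $t_r$, and hence so is

$$\sum_j\frac1{\zeta_j-\zeta_a}=-\frac{R'(\zeta_a)}{R(\zeta_a)}.$$

Expanding $\mathbf x(\zeta)$ in partial fractions proves the claim. A value of $t_r$ with a root at infinity is covered by continuity.

For equation (5), such a parametrisation with poles at $\zeta=\pm1$ is

$$t=\pm\frac Y2+\frac{Y^2}{\ell^2}\frac{\zeta}{1-\zeta^2},\qquad z=\frac{\bar\delta t}Y\pm\frac\delta2+\frac{|Y|}{2\ell}\frac{1+\zeta^2}{1-\zeta^2}.$$

The upper signs describe the vortices and the lower signs the antivortices. The real ranges $|\zeta|<1$ and $|\zeta|>1$ trace the two world lines. Every velocity is a convex combination of the two dipole velocities, and is therefore subsonic.

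For equation (6) with odd $N$, setting $\zeta=e^{2i\theta}$ gives

$$t=ir_0d\,\frac{\zeta^N+1}{\zeta^N-1},\qquad z=\frac{2ir_0\,\zeta^{(N+1)/2}}{\zeta^N-1},\qquad\bar z=\frac{2ir_0\,\zeta^{(N-1)/2}}{\zeta^N-1}.$$

The shift $\theta\to\theta+\pi/N$ leaves $t$ unchanged and rotates $z$ by $\frac{2\pi}N\cdot\frac{N+1}2$. Since $(N+1)/2$ is coprime to $N$, the unit circle traces all $N$ vortex world lines. The antivortices follow by reflection.

### Residual emission

At order $k$, the source in (E1) is

$$-ik\,{\rm Re}\Big[e^{-i\varphi}\!\int\big(z\mathcal E+\tfrac12\bar z\tau\big)+\tfrac12e^{-3i\varphi}\!\int z\tau\Big].$$

By (E2),

$$\int z\tau=-\frac{i\pi}6\dot Q_3,\qquad\int\bar z\tau=\frac\pi2\sum_j\big(z_j-2i\kappa_j|z_j|^2\dot z_j\big).$$

On the solution (5), both are polynomials in $t$, because the sums involve $x_\pm$ only through $x_\pm^2$ and $x_\pm\dot x_\pm$. Integration by parts gives

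$$\int z\mathcal E=\text{const}\cdot\sum_jz_j-\pi\sum_{j<k}\kappa_j\kappa_k(z_j+z_k)\ln|z_j-z_k|\doteq-\pi\Lambda .$$

In the last step we used that $C$ is linear in $t$ and that the energy is conserved. Inserting this into (E1) yields equation (7). The result is non-zero, since ${\rm Im}\,\Lambda={\rm Im}\,\delta\,\ln(x_+/x_-)$ is bounded and not constant. Corrections to the order-$k^0$ source contribute only at $\mathcal M^8$, up to logarithms.

For odd $N\ge3$, only angular harmonics divisible by $N$ occur. The isotropic term at order $k^0$ is the energy, which the GPE conserves exactly. For other equations of state this term can vary at relative order $\mathcal M^2$, radiating at order $\mathcal M^8$. At order $k$, only $\dot Q_3$ is allowed. It is a polynomial, so its corrections radiate at order $\mathcal M^{10}$ up to logarithms.

The leading source is therefore the isotropic term $-k^2W$, with

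$$W=\tfrac14\int|z|^2\mathcal E+\tfrac18{\rm Re}\int\bar z^2\tau,\qquad E_{\rm s}=\frac1{4\pi c^8}\int_0^\infty\omega^7|\tilde W|^2d\omega .$$

Equation (E2) with $\Phi=z\bar z^2$ gives $\int\bar z^2\tau=\pi Nr^2\doteq0$. Two integrations by parts give $\int|z|^2\mathcal E=\text{const}\cdot r^2+\int\psi^2$, where the constant contains the core and interaction energies.

At a field point $\varrho e^{i\phi}$, let $r_<$ and $r_>$ be the smaller and larger of $\varrho$ and $r$. Then

$$\psi=-\sum_{m\ge1}\frac2m\Big(\frac{r_<}{r_>}\Big)^{mN}\sin mN\phi\,\sin m\chi,\qquad\int\psi^2=4\pi Nr^2\sum_{m\ge1}\gamma_m\sin^2m\chi .$$

With $y=\cot\chi=t/(r_0d)$, this gives

$$W\doteq-\tfrac12\pi Nr_0^2\,h(y),\qquad h(y)={\rm Re}\sum_{m\ge2}\gamma_m\frac{(y+i)^{m+1}}{(y-i)^{m-1}} .$$

For $\nu>0$, the residue at $y=i$ expresses the Fourier transform through Laguerre polynomials:

$$\tilde h(\nu)=8\pi e^{-\nu}\sum_{m\ge2}\gamma_mL^{(3)}_{m-2}(2\nu)=8\pi e^{-\nu}\sum_{n\ge0}(\Delta^4\gamma_{n+2})\,L^{(7)}_n(2\nu).$$

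The second form follows by applying $L_n^{(a)}=L_n^{(a+1)}-L_{n-1}^{(a+1)}$ four times. Orthogonality of the $L_n^{(7)}$ gives $\int_0^\infty\nu^7|\tilde h|^2d\nu=\pi^2\Sigma_N/4$. Hence $E_{\rm s}=\pi^3\Sigma_N\mathcal M^8/16$, which is equation (8).

For $N=3$, the first terms of the series are 0.1287, 0.0253, 0.0067, 0.0022, 0.0008 and 0.0004. The terms decay as $n^{-7}$, and $\Sigma_3\simeq0.164$.

### Estimates for the unitary gas

In a slab with harmonic vertical confinement, the column density of a unitary gas is proportional to the square of the chemical potential. This gives $c=\frac12\sqrt{\xi_B}\,v_F\simeq0.31\,v_F$, where $\xi_B\simeq0.38$ is the Bertsch parameter [17] and $v_F$ is the central Fermi velocity.

At $d=16/k_F$ we have $\mathcal M=v_F/(2k_Fd\,c)\simeq0.10$, and equation (3) gives $-7\times10^{-5}$. We take $\alpha=0.006$, $L=13\,\mu$m and $1/k_F=0.27\,\mu$m from ref. [1]. Equation (9) then gives $\vartheta_{\rm in}=0.167$ and $\vartheta_{\rm out}=0.159$, and so $\ln\Gamma_2\simeq-0.10$.

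## References

1. W. J. Kwon *et al.*, Nature **600**, 64 (2021).
2. J. Ruostekoski and Z. Dutton, Phys. Rev. A **72**, 063626 (2005).
3. V. N. Popov, Sov. Phys. JETP **37**, 341 (1973).
4. D. P. Arovas and J. A. Freire, Phys. Rev. B **55**, 1068 (1997).
5. M. A. Silaev, Phys. Rev. Lett. **108**, 045303 (2012).
6. A. Barresi, A. Boulet, P. Magierski and G. Wlazłowski, Phys. Rev. Lett. **130**, 043001 (2023).
7. M. J. Lighthill, Proc. R. Soc. A **211**, 564 (1952).
8. W. Möhring, J. Fluid Mech. **85**, 685 (1978).
9. T. Kambe and T. Minota, J. Sound Vib. **74**, 61 (1981).
10. S. K. Tang and N. W. M. Ko, J. Fluid Mech. **419**, 177 (2000).
11. B. Eckhardt and H. Aref, Phil. Trans. R. Soc. A **326**, 655 (1988).
12. T. Price, Phys. Fluids A **5**, 2479 (1993).
13. M. Marino, *On the nonradiating motion of point charges*, arXiv:0805.1862.
14. W. Gröbli, *Specielle Probleme über die Bewegung geradliniger paralleler Wirbelfäden* (Zürich, 1877); A. G. Greenhill, Q. J. Pure Appl. Math. **15**, 10 (1878).
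15. J. C. Neu, Physica D **43**, 385 (1990).
16. A. Lucas and P. Surówka, Phys. Rev. A **90**, 053617 (2014).
17. M. J. H. Ku, A. T. Sommer, L. W. Cheuk and M. W. Zwierlein, Science **335**, 563 (2012).
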